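\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Covering $2$-connected $3$-regular graphs with $n/12$ disjoint paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path cover number $p(G)$ is the least number of vertex-disjoint paths that together contain all vertices of $G$. Settling a conjecture of Reed, Yu proved that $p(G)\le n/10$ for $2$-connected $3$-regular graphs on $n\ge 10$ vertices, and he constructed such graphs with $p(G)\ge n/14$. We improve the upper bound to $n/12$ for $n\ge 12$, and we extend it to $2$-connected graphs of maximum degree at most $3$.

\noindent{\bf AMS subject class:} 05C38, 05C70
\end{abstract}

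\section{Introduction}

A family of vertex-disjoint paths in a graph $G$ is a {\em path cover} if every vertex lies on one of them. The smallest size of such a family is the {\em path cover number} $p(G)$. This parameter goes back to Ore~\cite{O61}, and it measures how far $G$ is from having a Hamiltonian path.

For regular graphs one expects $p(G)$ to be a small fraction of the order $n$. Magnant and Martin~\cite{MM09} proved $p(G)\le n/(k+1)$ for $k$-regular graphs with $k\le 5$. For connected $3$-regular graphs, Reed~\cite{R96} obtained the bound $\lceil n/9\rceil$, and he conjectured that $2$-connectivity lowers it to $\lceil n/10\rceil$. Yu~\cite{Y18} proved that $p(G)\le n/10$ for all $2$-connected $3$-regular graphs with $n\ge 10$, and asked for the sharp bound. Goedgebeur, Ozeki, Van Cleemput and Wiener~\cite{GOVW} used his theorem to find spanning trees with few leaves. To our knowledge, $n/10$ has remained the best upper bound. We improve it as follows.

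\begin{thm}\label{main}
If $G$ is a $2$-connected $3$-regular graph on $n\ge 12$ vertices, then $p(G)\le n/12$.
\end{thm}

This is the case $n_2=0$ of a more general statement.

\begin{thm}\label{subcubic}
Let $G$ be a $2$-connected graph of maximum degree at most $3$ with $n$ vertices, of which $n_2$ have degree $2$. Then $p(G)\le \max\{1,(n+3n_2)/12\}$.
\end{thm}

The best known lower bound is also due to Yu~\cite{Y18}. Start with a $2$-connected $3$-regular graph on $N$ vertices, and insert into each edge a copy of $K_4$ minus an edge. The result has $n=7N$ vertices. Deleting the $N$ original vertices leaves $3N/2$ components, so at least $N/2=n/14$ paths are needed (see also~\cite{GOVW}). The optimal constant in Theorem~\ref{main} therefore lies between $1/14$ and $1/12$. We believe that it is $1/14$, but we have not proved this, and Yu's question remains open.

Like Yu, we choose an extremal object by a list of criteria and then redistribute weights. Our object is a matching whose complement has few cycle components; the related matchings with connected complement are studied by Chu and Fujita~\cite{CF26}. Our basic move is a form of P\'osa's rotation~\cite{P76}. Improving path systems along short alternating paths is familiar from work of Berman and Karpinski~\cite{BK06}. Triangle contraction was used by Reed~\cite{R96}. Reductions of short cycles, with extra weight on vertices of degree $2$, are used for the graphic TSP by Dvo\v r\'ak, Kr\'al' and Mohar~\cite{DKM17}, and such weights also appear in~\cite{WYY23}.

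Graphs are simple unless they are called multigraphs. In a multigraph, two parallel edges form a cycle of length $2$. We write $H[S]$ for the subgraph of $H$ induced by $S$. Other terminology follows West~\cite{W01}.

\section{Sketch of the proof of Theorem~\ref{main}}

Delete a matching $M$ from a $3$-regular graph, and call the vertices missed by $M$ {\em hubs}. What remains can be covered by one path for every two hubs and one path for every cycle component. So it is enough to find $6$ vertices for each hub and $12$ for each cycle component, without using a vertex twice.

If a hub $x$ is adjacent to $a$ and $aa'\in M$, then replacing $aa'$ by $xa$ moves the hub to $a'$. Typically $x$ has three such moves, which involve seven vertices in all. When $M$ is chosen well, two hubs cannot be moved next to each other, and so their sets of vertices overlap very little. A cycle component takes its own vertices and the vertices matched to them. Once short cycles have been removed by induction, this gives $12$ unless the cycle has length $5$. The remaining shortages are made up with fractions of neighboring vertices.

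The difficulty is that a move may close a new cycle. For a single move, this happens only when the hub tries to leave a cycle on which it is the only hub. Two such cycles may be joined by an edge between their hubs, as in the Petersen graph. We call this a {\em pair}. We choose $M$ with many pairs and count their vertices separately. Most other conflicts can then be excluded, because a few moves would turn them into one more pair.

Section~\ref{reduce} sets up the induction and removes the short cycles. Section~\ref{optimal} defines optimal matchings, and Section~\ref{structure} studies the vertices near hubs, pairs and cycles. The weights are counted in Section~\ref{counting}.

\section{Marked graphs and a minimum counterexample}\label{reduce}

A {\em marked graph} is a $2$-edge-connected $3$-regular multigraph $H$ in which each edge is {\em plain} or {\em thick}, and no two plain edges are parallel. It has no loops, since it has no cut-edge. The {\em weight} $w$ of a subgraph is its number of vertices plus four times its number of thick edges. A subgraph is plain if all its edges are plain.

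Matchings always consist of plain edges. Given a matching $M$, a {\em hub} is a vertex not covered by $M$, and a {\em circuit} is a component of $H-M$ that is a cycle. Put
\[
\cost(M)=\#\{\text{hubs}\}+2\,\#\{\text{circuits}\}.
\]
This is a positive even integer. Let $\cost(H)$ be its minimum over all matchings.

\begin{thm}\label{marked}
Every marked graph $H$ satisfies $\cost(H)\le \max\{2,w(H)/6\}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{subcubic} from Theorem~\ref{marked}]
We may assume that $G$ is not a cycle. Suppress its vertices of degree $2$, and declare an edge thick if it replaces a path of length at least $2$. This gives a marked graph $H$ with $w(H)\le n+3n_2$. A matching $M$ of $H$ is also a matching of $G$. A cycle component of $G-M$ is covered by one path. Any other component contains $2k>0$ hubs, which are its vertices of odd degree, so its edges split into $k$ trails ending at the hubs. Every vertex of the component occurs exactly once as an interior vertex of one of these trails. The interiors of the trails are therefore disjoint paths covering the component. Hence $p(G)\le\cost(H)/2$.
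\end{proof}

From now on, $H$ is a counterexample to Theorem~\ref{marked} with the fewest vertices. In particular $\cost(H)\ge 4$.

\begin{lem}\label{girth}
The following hold in $H$.
\begin{enumerate}[(a)]
\item No plain edge is parallel to another edge.
\item Every triangle has at least two thick edges.
\item There is no plain $4$-cycle.
\item There is no set $S$ of ten vertices such that $H[S]$ is plain, exactly two edges leave $S$, and each of their ends in $S$ starts a Hamiltonian path of $H[S]$.
\end{enumerate}
\end{lem}

\begin{proof}
For each configuration we either show that $\cost(H)=2$, or construct a marked graph $H'$ with fewer vertices, with $w(H')\le w(H)$, and with $\cost(H)\le\cost(H')$. Both outcomes are impossible. Below, $M'$ is a matching of $H'$ of minimum cost.

Call a vertex set $S$ {\em passable} if $w(H[S])\ge4$, exactly two edges leave $S$, and $H[S]$ has a Hamiltonian path $P$ that joins their ends and contains all thick edges of $H[S]$. If $S$ is passable, replace $S$ and the two edges by one thick edge to get $H'$. Adding $E(H[S])-E(P)$ to $M'$ gives a matching $M$ such that $H-M$ is a subdivision of $H'-M'$. So no set is passable.

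(a) The ends of such an edge form a passable set, unless they are the only vertices of $H$, in which case $\cost(H)=2$.

Similarly, no plain $4$-cycle has a chord. With one chord its vertex set is passable. With two chords, $H$ has a Hamiltonian cycle through both, and $\cost(H)=2$.

(b) Let $u_1u_2u_3$ be a triangle in which $u_1u_3$ and $u_2u_3$ are plain. By (a) and $2$-edge-connectivity, the third edge $e_i$ at $u_i$ leaves the triangle. Contract the triangle to a vertex $u$, and make $e_3$ thick if $u_1u_2$ was thick. Two parallel plain edges would come from a plain $4$-cycle with a chord, so we obtain a marked graph $H'$. If $e_i\in M'$, add to $M'$ the edge of the triangle opposite to $u_i$, which is plain. If $u$ is a hub, add $u_2u_3$. The cost does not change.

(c) Let $v_1v_2v_3v_4$ be a plain cycle, and let $e_i=v_iz_i$ be the edge leaving it at $v_i$. We use one of two reductions.

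In the first, we replace the cycle by a plain edge $xy$, attaching $e_1,e_3$ to $x$ and $e_2,e_4$ to $y$. Suppose that this gives a marked graph $H'$. If $xy\notin M'$, choose $i\in\{1,3\}$ and $j\in\{2,4\}$ so that no edge $e_l$ with $l\notin\{i,j\}$ is in $M'$. Adding to $M'$ the edge of the cycle opposite to $v_iv_j$ keeps the cost. If $xy\in M'$, we replace it by one of the two perfect matchings of the cycle. Call two of the edges $e_i$ linked if they are the end edges of a path or cycle in $H'-M'$ whose other vertices are neither hubs nor $x,y$. If at most one couple is linked, then one of the two choices puts no $v_i$ on a circuit. If two couples are linked, then one of the choices puts all $v_i$ on a single circuit, while $M'$ has a circuit through $x$. So the cost does not increase.

In the second, we delete the cycle and add edges $z_1z_2$ and $z_3z_4$. The edge $z_1z_2$ is thick, and $z_3z_4$ is thick exactly when $e_3$ or $e_4$ is. Suppose that this gives a marked graph $H'$. If $z_3z_4\in M'$, replace it by $e_3,e_4,v_1v_2$; otherwise add $v_1v_4$ and $v_2v_3$. The cost does not change.

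The first reduction fails to give a marked graph in only two ways. If $xy$ is a cut-edge, then deleting the cycle leaves two components, one containing $z_1,z_3$ and the other $z_2,z_4$, and the second reduction gives a marked graph. Otherwise, by symmetry, $e_1$ and $e_3$ are plain and $z_1=z_3=z$. By (b), $z\notin\{z_2,z_4\}$. The second reduction now contracts $\{v_1,\dots,v_4,z\}$ to one vertex and makes $e_2$ thick. It gives a marked graph unless $e_4$ and the third edge at $z$ are plain and both end at $z_4$. If this happens, interchange the indices $2$ and $4$. If it happens again, then $H$ is a plain $K_{3,3}$ and $\cost(H)=2$.

(d) Let $e_1,e_2$ be the edges leaving $S$. Replace $S$ by two vertices $t_1,t_2$ joined by two thick edges, with $e_i$ attached to $t_i$. If $e_1,e_2\in M'$, then $t_1,t_2$ form a circuit, and deleting $e_1$ from $M'$ does not increase the cost. So we may assume that $t_1$ is a hub. Let $P$ be a Hamiltonian path of $H[S]$ from the end of $e_1$ to some vertex $z$. The edges of $H[S]-E(P)$, together with $e_2$, cover $z$ twice and every other vertex of $S$ once. Discard one of these edges that is at $z$ and lies in $H[S]$, and discard $e_2$ if $e_2\notin M'$. Add the rest to $M'$. Now $S$ contains as many hubs as $\{t_1,t_2\}$ did, and $S$ lies in one component of the complement. So the cost is unchanged.
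\end{proof}

\section{Optimal matchings and their basic properties}\label{optimal}

For a matching $M$, put $F=H-M$, and write $v'$ for the vertex matched to $v$.

A hub $x$ is {\em ringed} if it lies on a cycle of $F$ containing no other hub, and it is {\em free} otherwise. This cycle is unique, and we call it the {\em ring} $R_x$. The third edge at a ringed hub $x$ is its {\em stem edge}. The path in $F$ that starts with this edge and ends at the next hub is the {\em stem} of $x$. An edge at a hub is {\em open} if it is plain and is not the stem edge of that hub.

Let $xa$ be a plain edge at a hub $x$, with $a$ matched. To {\em shift $x$ to $a'$} is to replace $aa'$ by $xa$ in $M$. The shift is {\em open} if $xa$ is open. After a shift, $a$ is adjacent in $F$ to the new hub $a'$. So a new circuit must pass through $x$ and avoid $a$, and it must have been the ring of $x$. Hence {\em an open shift creates no circuit}.

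A {\em pair} is a component of $F$ that consists of two rings and a plain edge joining their hubs. This edge is the {\em link} of the pair. A hub that is not in a pair is {\em single}. A {\em partner} of a circuit is a vertex outside it that is matched to a vertex on it. A {\em pentagon} is a plain circuit of length $5$; by Lemma~\ref{girth} it has no chord.

We choose a matching according to the following criteria, each subject to the earlier ones.
\begin{enumerate}[(i)]
\item The cost is as small as possible.
\item There are as many circuits as possible.
\item There are as few pentagons as possible.
\item There are as many pairs as possible.
\item There are as many rings as possible.
\item The total length of the rings is as small as possible.
\end{enumerate}
A matching is {\em good} if it satisfies (i) and (ii), and {\em optimal} if it satisfies (i)--(vi).

\begin{lem}\label{good}
The following hold for every good matching $M$.
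\begin{enumerate}[(a)]
\item A plain edge joining two hubs is the link of a pair.
\item Let $xa$ be open at the hub $x$. Then $a$ is matched, $a'$ lies on no circuit, and the shift gives a good matching with the same circuits. If $a'$ lies in a pair, then $x$ is a hub of that pair.
\item No edge of $M$ joins two different circuits, and no plain edge of $F$ joins partners of two different circuits.
\item If a ring $R$ is a plain $5$-cycle and $Z$ is a pentagon, then no two adjacent vertices of $Z$ are both matched to $R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Adding the edge to $M$ removes two hubs. By (i) and (ii) it creates two circuits, one through each of its ends. These were the rings of the two hubs.

(b) By (a), $a$ is matched. The shift creates no circuit, so by (i) it destroys none. If $a'$ lay on a ring of a pair not containing $x$, then after the shift this ring would contain two hubs, and the link would violate (a).

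(c) Deleting such an edge from $M$ creates two hubs and destroys two circuits. If a plain edge $z_1z_2$ joins partners of different circuits, replace $z_1z_1'$ and $z_2z_2'$ by $z_1z_2$. This also creates two hubs and destroys two circuits. It creates no circuit, since $z_i$ becomes adjacent to the hub $z_i'$. In both cases the cost drops.

(d) By (b), the two neighbors on $R$ of the hub of $R$ are not matched to $Z$. The other two matched vertices of $R$ are adjacent, so we would get a plain $4$-cycle.
\end{proof}

For the rest of the paper $M$ is a fixed optimal matching. All terms refer to $M$ unless we say otherwise.

\begin{definition}
If $xa$ is open at a single hub $x$, then $a$ is a {\em base} of $x$ and $a'$ is a {\em tip} of $x$. They are {\em shared} if $a$ is a base of two hubs.
\end{definition}

Both hubs of a shared base are free, since a base of a ringed hub lies on its ring.

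\begin{lem}\label{shift}
\begin{enumerate}[(a)]
\item No sequence of open shifts that starts from $M$ and moves no hub of a pair of $M$ creates a new plain edge between two hubs.
\end{enumerate}
Let $p$ be a tip of $x$, with base $a$.
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item If $p$ is ringed after $x$ is shifted to $p$, then $x$ was ringed, and the rings of all other hubs survive.
\item If $x$ is ringed, then $p\notin R_x$.
\item If an edge $pz\in F$ is the stem edge of $p$ after the shift, then $p$ lies on the stem of $x$, and $z$ follows $p$ on it. The ring of $p$ consists of $pa$, the path $R_x-xa$, and the stem from $x$ to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{good}(b), the shifts in (a) preserve all circuits and all pairs of $M$. By Lemma~\ref{good}(a), the new edge between hubs would give another pair, contrary to (iv).

The ring of another hub $y$ is destroyed only if it contains $p$. Then every cycle of the new complement through $p$ passes through $y$, so $p$ is not ringed. Now (b) follows from (v). If $p\in R_x$, then the shift replaces $R_x$ by the shorter ring formed by $pa$ and the part of $R_x-xa$ from $a$ to $p$. This contradicts (v) or (vi), and proves (c). In (d), the ring of $p$ contains $pa$. By (b) and (c) it then follows $R_x$ to $x$, and it continues along the stem until it returns to $p$.
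\end{proof}

The plain edges of $F$ between partners of a pentagon $C$ divide these five partners into paths. (A cycle of such edges would be a circuit, contrary to Lemma~\ref{good}(c).) We call these paths the {\em runs} of $C$, and we write $r(C)$ for their number.

\begin{lem}\label{circuits}
If $C$ is a pentagon, then $r(C)\ge2$. If $C$ is any other circuit and has $d$ partners, then $w(C)+d\ge12$.
\end{lem}

\begin{proof}
If a pentagon $C$ has one run, then this run and $C$ form a set forbidden by Lemma~\ref{girth}(d): from either end we may traverse the run and then go around $C$.

Let $C$ be another circuit. Since $\cost(H)\ge4$, it does not span $H$, so $d\ge2$. We may thus assume that $w(C)\le9$, and we apply Lemma~\ref{girth}. If $C$ has a thick edge, then it has length $4$ or $5$ and no chord, so $w(C)+d\ge12$. Otherwise $C$ is plain of length $6$, $7$, $8$ or $9$. For length $6$ or $7$ it has no chord. For length $8$, chords join opposite vertices and no two have adjacent ends, so $d\ge4$. For length $9$, $d$ is odd, so $d\ge3$.
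\end{proof}

\section{Properties of tips, outposts and partners}\label{structure}

\begin{lem}\label{tips}
A tip $p$ of a hub $x$ is not joined by a plain edge to a hub, or to a tip of a hub $y\ne x$. In particular, no tip is a base.
\end{lem}

\begin{proof}
A plain edge $px$ would give a plain triangle. A plain edge from $p$ to another hub would contradict Lemma~\ref{shift}(a), after shifting $x$ to $p$.

Suppose that $pz$ is plain, where $z$ is a tip of $y\ne x$ with base $b$. Shift $x$ to $p$. If $pz$ is now open at $p$, or $yb$ is still open at $y$, then one more open shift contradicts Lemma~\ref{shift}(a). So $p$ and $y$ are ringed, with stem edges $pz$ and $yb$. The ring of $y$ is new, because $yb$ was open. By Lemma~\ref{shift}(b) no ring other than that of $x$ was lost, so $y$ was free and the number of rings has increased. This contradicts (v).
\end{proof}

\begin{definition}
In a pair, a vertex is {\em crossing} if it is a hub or is matched to the other ring. An {\em exit} is a non-crossing vertex joined to a crossing vertex by a plain edge of its ring. An {\em outpost} of the pair is a vertex outside the pair that is matched to an exit.
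\end{definition}

We may exchange the link of a pair with any edge of $M$ between its two rings. This gives another optimal matching with the same rings. After such a {\em relinking}, a prescribed exit is joined to a hub by an open edge. By Lemma~\ref{good}(b), no exit is a partner, and no outpost lies on a circuit or in a pair.

We will often use the following observation. Suppose that we shift a hub to an outpost or to a shared tip $p$. The edge that $p$ gains in the complement leads to another hub: the second hub of the pair, or the second hub of the shared base. So this edge lies on no ring of $p$, and {\em each plain edge of $F$ at $p$ is open after the shift}.

\begin{lem}\label{outposts}
Let $o$ be an outpost of a pair $D$, and let $oz$ be a plain edge of $F$. Then $z$ is not a hub, a partner, a tip, or an outpost of another pair. If the link is the only edge between the rings of $D$, then $z$ is not an outpost matched to the other ring of $D$.
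\end{lem}

\begin{proof}
Relink $D$ and shift one of its hubs to $o$. Then $oz$ is open, so by Lemma~\ref{good}(b) the vertex $z$ is not a hub, a partner, or an outpost of another pair. If $z$ is a tip, shift its hub to $z$ beforehand, and the same argument applies.

In the last case, shift the two hubs of $D$ to $o$ and $z$. Both shifts are open. The edge gained at $o$ now leads through $D$ to the hub $z$. So $oz$ is not the stem edge of $o$, contrary to Lemma~\ref{good}(a).
\end{proof}

A vertex is {\em spare} if it is not a hub, base, tip, partner or outpost, and it lies on no circuit and in no pair.

\begin{lem}\label{shared}
Let $p$ be a shared tip, and let $pu$ be a plain edge of $F$. Then $u$ is a base or is spare. If $u$ is spare, then $u'$ is spare, and no plain edge of $F$ joins $u'$ to a hub, tip, partner or outpost.
\end{lem}

\begin{proof}
Let $a$ be the base of $p$. We may regard $p$ as a tip of either of its hubs, so $u$ is not a hub or a tip by Lemma~\ref{tips}. It is not an outpost by Lemma~\ref{outposts}. Shift one of the two hubs, say $x$, to $p$. Then $pu$ is open, so $u$ is not a partner and $u'$ is not in a pair. Also $u$, like $p$, lies on no circuit and in no pair. Hence $u$ is a base, or both $u$ and $u'$ are spare.

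Assume the latter, and shift $p$ to $u'$. We claim that $u'$ is now free. Suppose that it has a ring $Z$. Then $Z$ avoids $a$ and $p$, because $a$ leads to the other hub. If $Z$ also avoided $uu'$, it would have been a circuit of $M$ or a ring of the free hub $x$. So $Z-uu'$ is a path of $F$ from $u$ to $u'$ that contains no hub of $M$ other than possibly $x$. A ring of $M$ is destroyed by the two shifts only if it contains $p$ or $u'$. Such a ring contains the whole path $Z-uu'$ and is longer than $Z$. Thus either the number of rings has increased, or one ring has been replaced by a shorter one. This contradicts (v) or (vi), and proves the claim.

Hence every plain edge $u'z$ of $F$ is now open at $u'$. The vertex $z$ is not $x$, since $u'$ is not a base. By Lemma~\ref{good}(b), it is not another hub, a partner, or an outpost. If $z$ is a tip of a hub $y$, choose $x\ne y$ at the start. Shifting $u'$ along $u'z$ then contradicts Lemma~\ref{shift}(a).
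\end{proof}

A circuit $C$ is {\em hooked} to a single hub $x$ if a plain edge joins a partner of $C$ to $x$ or to a tip of $x$.

\begin{lem}\label{hook}
Let $C$ be hooked to $x$. Then $x$ is ringed, and the following hold.
\begin{enumerate}[(a)]
\item No other circuit is hooked to $x$.
\item No vertex of $R_x$ is a tip, an outpost, or a partner of a circuit other than $C$. No spare vertex of $R_x$ is matched to a vertex that is joined by a plain edge to a shared tip.
\item If $C$ is a pentagon, then $R_x$ is a plain $5$-cycle, no plain edge joins a partner of $C$ to a tip of $x$, and no two adjacent vertices of $R_x$ are partners of $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $pz$ be a plain edge, where $z$ is a partner of $C$ and $p$ is $x$ or a tip of $x$. If $p\neq x$, shift $x$ to $p$. By Lemma~\ref{good}(b), $pz$ is the stem edge of $p$. By Lemma~\ref{shift}, $x$ is ringed, and the ring $Z$ of $p$ consists of the vertices of $R_x$ and those that precede $z$ on the stem of $x$. Now shift $p$ along $pz$, and call the result $M^*$. In $M^*$, the cycle $Z$ is a circuit and $C$ is a ring, and the other circuits are unchanged. So $M^*$ is good.

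All pairs of $M$ survive in $M^*$. Any ring of $M^*$ other than $C$ avoids $Z$ and $z$, so it is a ring of $M$. Hence the open edges at hubs other than $x$ remain open. We apply Lemma~\ref{good}(b,c) to $M^*$, after relinking a pair if necessary. It shows that $Z$ contains no tip of a hub other than $x$, no outpost, and no partner of a circuit other than $C$. With Lemma~\ref{shift}(c), this gives the first statement of (b). The second follows by shifting a hub to the shared tip in $M^*$ and applying Lemma~\ref{good}(b) once more.

If two circuits were hooked to $x$, then their partners would both lie on the stem of $x$, and the nearer one would lie on the cycle $Z$ of the farther one. This proves (a).

If $C$ is a pentagon, then $Z$ is a pentagon of $M^*$ by (iii). When $p\ne x$, the edge from $x$ to the base of $p$ is a chord of $Z$. So $p=x$ and $Z=R_x$. The last statement of (c) is Lemma~\ref{good}(d) for $M^*$.
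\end{proof}

\begin{lem}\label{blossom}
Let $x$ be a single ringed hub with bases $a_1,a_2$, whose tips $p_1,p_2$ are joined by a plain edge. Let $a_1q$ be the edge of $R_x$ at $a_1$ other than $xa_1$, and suppose that it is plain. Then $q$ is not a tip or an outpost. If $q$ is a partner of a circuit $C$, then $p_1$ lies on the stem of $x$ and $p_2$ follows it. If moreover $C$ is a pentagon, then exactly two vertices of the stem lie strictly between $x$ and $p_1$.
\end{lem}

\begin{proof}
Suppose that $q$ is a tip, an outpost or a partner. We first make $q$ a hub. In the first two cases we use an open shift, which does not move $x$ by Lemma~\ref{shift}(c). In the third case we delete $qq'$ from $M$, which destroys the circuit $C$ and keeps the cost. Now $q$ and $x$ both lie on $R_x$, so $qa_1$ is open. Shift $q$ to $p_1$. Since $p_1a_1$ leads to the hub $x$, the edge $p_1p_2$ is open. Shift $p_1$ to $a_2$. The hubs $a_2$ and $x$ are now joined by a plain edge.

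If $q$ is a tip, this contradicts Lemma~\ref{shift}(a). In the other two cases, follow the complement from $a_2$ along $R_x$ to $q$ and then to $q'$. We reach a hub other than $a_2$ and $x$: the unmoved hub of the pair, or $q'$ itself. So $a_2x$ is not the stem edge of $a_2$. If $q$ is an outpost, this contradicts Lemma~\ref{good}(a).

If $q$ is a partner of $C$, add $a_2x$ to the matching. By (i) this creates a circuit $Z$, and $Z$ passes through $x$ but not through $a_2$, $p_2$ or $q$. Hence $Z$ consists of the path $xa_1p_1$ and the stem of $x$ up to $p_1$, and $p_2$ follows $p_1$ on that stem. The resulting matching is good, and it has $Z$ as a circuit in place of $C$. If $C$ is a pentagon, then so is $Z$, by (iii).
\end{proof}

\begin{lem}\label{repair}
Let $R_1,R_2$ be the rings of a pair, and suppose that $R_1$ contains a partner of a circuit $C$. Then $R_2$ contains no partner of another circuit. If $C$ is a pentagon, then $R_2$ is a plain $5$-cycle, and no two adjacent vertices of $R_2$ are partners of $C$.
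\end{lem}

\begin{proof}
Add the link to $M$, and delete an edge of $M$ between $R_1$ and $C$. This gives a good matching in which $R_2$ is a circuit and $C$ is a ring. Now apply (iii) and Lemma~\ref{good}(c,d).
\end{proof}

\section{Weights on hubs, pairs and circuits}\label{counting}

Place weight $1$ on every vertex and weight $4$ on every thick edge, for a total of $w(H)$. We move this weight to the circuits, pairs and single hubs by the following rules. Tips, outposts, and partners of pentagons are called {\em active}.

\begin{enumerate}[(R1)]
\item A circuit {\em owns} its vertices, its thick edges and its partners. A pair owns its vertices that are not partners, its thick edges and its outposts. A single hub owns itself, its bases and its tips, with shared bases and tips divided equally between the two hubs. Each owner takes the weight of what it owns.

\item A single hub takes $10/3$ from each incident thick edge that lies on its ring, and $2$ from every other incident thick edge. A single hub with a plain stem edge $xu$ draws $1/2$ from $u$, unless $u$ is a partner.

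\item An active vertex $p$ draws weight for its owner along each edge $pu$ of $F$. The amount is $2/3$ if $p$ is a shared tip, $1/r(C)$ if $p$ is a partner of a pentagon $C$, and $1/2$ otherwise. If $pu$ is thick, the amount comes from that edge. If $pu$ is plain and $u$ is a tip, an outpost or a partner, the draw {\em fails} and nothing moves. Otherwise the amount comes from $u$, except that a shared tip takes $1/2$ from $u$ and $1/6$ from $u'$.

\item If a circuit is hooked to a single hub $x$, then $x$ takes all weight that is left on the spare vertices and thick edges of $R_x$.
\end{enumerate}

Weight drawn from something that has an owner is paid by that owner. By Lemmas~\ref{good} and~\ref{tips} and the remarks on relinking, (R1) assigns nothing twice. A thick edge without an owner gives at most $2+2$ or $10/3+2/3$. A spare vertex gives at most $1/2$ along each of its two edges in $F$. By Lemma~\ref{shared}, a spare vertex that gives some $1/6$ gives at most $1/3$ before (R4). So nothing without an owner gives more than it has.

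The lemmas of Section~\ref{structure} also show what the owners pay.
\begin{itemize}
\item Circuits pay nothing.
\item A pair pays only for the draws of partners of pentagons that lie on its rings.
\item An unshared base and its tip together lose at most $2/3$, to the neighbor of the base in $F$ other than its hub. A shared base and its tip lose nothing.
\item A single hub itself loses weight only along its stem edge, to a pentagon hooked to it.
\end{itemize}
Finally, a draw by a tip $p$ of $x$ can fail in only two ways. Either it goes to another tip of $x$, or it goes to a partner along the stem edge that $p$ has after $x$ is shifted to $p$.

\begin{lem}\label{w-circuit}
Every circuit ends with weight at least $12$.
\end{lem}

\begin{proof}
By Lemma~\ref{circuits}, we need only consider a pentagon $C$. It owns weight $10$. At the ends of its runs there are $2r(C)$ draws, and none of them fails, by Lemmas~\ref{good}(c), \ref{outposts} and~\ref{hook}(c). They bring weight $2$.
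\end{proof}

\begin{lem}\label{w-hub}
Every single hub $x$ ends with weight at least $6$.
\end{lem}

\begin{proof}
Suppose first that $x$ is free. No circuit is hooked to $x$, so it suffices to collect $5$ through its three edges. A thick edge gives $2$. Neither draw of a shared tip fails, so an edge to a shared base gives $(2+4/3)/2=5/3$. An edge to an unshared base gives at least $2-2/3+j/2$, where $j$ is the number of successful draws of its tip. This exceeds $5/3$ unless $j=0$. If $j=0$, the tip is joined by plain edges to two other tips of $x$. These two are unshared, and they are not joined by a plain edge, so each has $j=1$. The total is then at least $4/3+2\cdot 11/6=5$.

Now let $x$ be ringed. Suppose that an edge of $R_x$ at $x$ is thick. Then $x$ has at most one tip, and at most one draw of this tip fails. So each edge of $R_x$ at $x$ gives at least $2-2/3+1/2=11/6$, and the thick one gives $10/3$. By Lemma~\ref{hook}(c), $x$ itself loses nothing, and it ends with at least $1+10/3+11/6>6$.

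We may therefore assume that $x$ has two bases $a_1,a_2$ with tips $p_1,p_2$, so that it owns weight $5$. Let $q_i\ne x$ be the other neighbor of $a_i$ on $R_x$. Say that the tips {\em touch} if they are joined by a plain edge.

\smallskip
{\bf Case 1.} No circuit is hooked to $x$. Then $x$ gets at least $1/2$ through its stem edge. If the tips do not touch, then all four of their draws succeed, and $x$ ends with at least $5+1/2+2-4/3>6$. If they touch, then two draws succeed. By Lemma~\ref{blossom}, $a_i$ loses weight only if $q_i$ is a partner of a pentagon and $p_{3-i}$ follows $p_i$ on the stem. This holds for at most one $i$, so $x$ ends with at least $5+1/2+1-1/2=6$.

\smallskip
{\bf Case 2.} A circuit other than a pentagon is hooked to $x$. By Lemma~\ref{hook}(a,b), $R_x$ has no active vertex, $x$ pays nothing, and the spare vertices and thick edges of $R_x$ keep their full weight until (R4). If each tip has a successful draw, then $x$ gets $6$. Otherwise both draws of one tip, say $p_2$, fail. Then the tips touch, and by Lemma~\ref{shift}(d), $p_2$ lies on the stem of $x$ and $p_1$ precedes it. If $a_2q_2$ is thick, it gives $4$ by (R4). If it is plain, then Lemma~\ref{blossom}, with the indices interchanged, shows that $q_2$ is not a partner. So $q_2$ is spare and gives $1$ by (R4).

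\smallskip
{\bf Case 3.} A pentagon $C$ is hooked to $x$. Put $r=r(C)\ge2$. By Lemma~\ref{hook}, $R_x=xa_1q_1q_2a_2$ is plain, and the neighbor $z$ of $x$ on its stem is a partner of $C$. Moreover, the tips draw $1$ in total if they touch and $2$ otherwise. At most one $q_i$ is a partner of $C$, and any other $q_i$ is spare.

If both $q_i$ are spare, then $x$ ends with at least $5+1+2-1/r>6$. So let $q_1$ be a partner of $C$. Then $C$ draws $1/r$ from each of $x$, $a_1$ and $q_2$. If the tips do not touch, $x$ ends with $5+2+1-3/r>6$. If they touch, $x$ ends with $7-3/r$. In this case Lemma~\ref{blossom} shows that the run containing $z$ has at most two vertices, while $q_1$ forms a run by itself. Since $C$ has five partners, $r\ge3$, and $7-3/r\ge6$.
\end{proof}

\begin{lem}\label{w-pair}
Every pair $D$ ends with weight at least $12$.
\end{lem}

\begin{proof}
Let $R_1,R_2$ be the rings of $D$, and let each have $k$ crossing vertices. Call a vertex of $D$ {\em safe} if it is not a partner. Crossing vertices, exits and ends of chords are safe. We begin with three observations.

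(O1) The plain edges of $F$ between outposts of $D$ form paths. By Lemma~\ref{outposts}, the two draws at the ends of such a path succeed. So if $D$ has an outpost, then its outposts draw at least $1$ in total. If $k=1$, this holds separately for each ring that has an outpost.

(O2) Let $R$ be a plain ring of $D$, and let $e$ be an exit adjacent to a crossing vertex $x$ of $R$. Suppose that $e$ is matched to a vertex $y\in R$. Let $y^-$ be the vertex just before $y$ on the path $R-xe$, read from $e$. After relinking at $x$ and shifting $x$ to $y$, the edge $yy^-$ is open. So $y^-$ is safe by Lemma~\ref{good}(b).

(O3) Suppose in (O2) that $k=1$ and that the other exit $f$ of $R$ is matched to $y^-$. Shift $y$ further to $f$, and let $f^-\ne x$ be the other neighbor of $f$ on $R$. Since $fx$ leads to the second hub of $D$, the edge $ff^-$ is open. So $f^-$ is safe. It differs from $x,e,y,y^-$ by Lemma~\ref{girth}.

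\smallskip
{\bf Case 1.} $D$ contains no partner of a pentagon. Then $D$ pays nothing. For a ring $R$ of $D$, let $g(R)$ be the weight of its safe vertices, its thick edges, and the outposts matched to it.

If $R$ has two thick edges, then $g(R)\ge8+k$. If it has exactly one, then each crossing vertex has a plain edge on $R$, so at least two vertices are safe and $g(R)\ge 4+\max\{k,2\}$. If $k\ge6$, then $g(R)\ge6$ trivially.

Now let $R$ be plain, so that it has at least five vertices, and let $k\le5$. If $R$ has exactly one non-crossing vertex, then this is an exit matched to an outpost, and $g(R)\ge k+2\ge6$. If $R$ has at least two non-crossing vertices, then it has at least two exits, and we claim that $g(R)\ge k+4$. This is clear if the exits meet two different edges of $M$. Otherwise there are just two exits, joined by a chord, so $R$ has at least eight vertices. As $k\le5$, the non-crossing vertices then form one path, with the exits as its ends and with at least five vertices. Applying (O2) at both ends proves the claim.

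It remains to consider a plain ring with five vertices, all crossing, and a plain ring with $k=1$. In the first situation, at least two edges leave $D$, because $\cost(H)\ge4$. They leave from the other ring, which therefore has $g\ge9$. In the second situation, $g(R)\ge5$. If $R$ has an outpost, (O1) adds $1$. If not, both exits are ends of chords, and (O2) or (O3) gives a sixth safe vertex. In all cases $D$ gets at least $12$.

\smallskip
In the remaining cases, $R_1$ contains a partner of a pentagon $C$, and $R_2$ is a plain $5$-cycle by Lemma~\ref{repair}. A safe vertex loses at most $1/2$ for each plain edge of its ring that joins it to a partner. Hence a plain ring $R$ and its outposts leave $D$ at least $\beta(R)$, where $\beta(R)$ is the number of edges of $R$ with two safe ends plus the number of outposts matched to $R$.

\smallskip
{\bf Case 2.} $R_2$ also contains a partner. By Lemma~\ref{repair}, applied in both directions, this is a partner of $C$, both rings are plain $5$-cycles, and neither has two adjacent partners. A partner is neither crossing nor an exit. So each ring has one crossing vertex or two adjacent ones. Two adjacent ones on both rings would give a plain $4$-cycle, so $k=1$. Each ring therefore has exactly one partner and has $\beta=3+2$. By (O1), each ring yields at least $6$.

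\smallskip
{\bf Case 3.} $R_2$ contains no partner. From $R_2$, the outposts matched to $R_2$, and the draws in (O1), the pair gets at least
\[
8\ \text{ if } k\le3,\qquad 7\ \text{ if } k=4,\qquad 5\ \text{ if } k=5.
\]
It gets at least $9$ if $k=2$ and the crossing vertices of $R_2$ are not adjacent.

If $R_1$ has a thick edge, then $D$ keeps at least $3$ from this edge and $k$ from the crossing vertices of $R_1$, which suffices. So let $R_1$ be plain, and let its crossing vertices form $s\ge1$ maximal paths. The $k+s$ edges of $R_1$ that meet crossing vertices have two safe ends, so $\beta(R_1)\ge k+s$. This suffices for $k=3$ and $k=4$.

For $k=2$, Lemma~\ref{girth}(c) shows that $s=2$ or the crossing vertices of $R_2$ are not adjacent, and we get $12$ either way. For $k=5$ we have $s\ge2$, since otherwise $R_2$ and the crossing vertices of $R_1$ would violate Lemma~\ref{girth}(d). So we get $5+7$.

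For $k=1$, each of the two exits of $R_1$ adds $1$ to $\beta(R_1)$, through an outpost or through the edge $yy^-$ of (O2). If the two exits give the same edge, then we are in the situation of (O3), and we count $ff^-$ as well. Thus $\beta(R_1)\ge4$, and $D$ gets at least $12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{marked}]
Each pair contains two hubs. By Lemmas~\ref{w-circuit}, \ref{w-hub} and~\ref{w-pair},
\[
w(H)\ \ge\ 6\,\#\{\text{hubs}\}+12\,\#\{\text{circuits}\}\ =\ 6\cost(H).
\]
So $H$ is not a counterexample. This proves Theorem~\ref{marked}, and with it Theorems~\ref{subcubic} and~\ref{main}.
\end{proof}

\end{document}
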